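\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{The Exact Range of Transparency\\ in Persuading while Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender who privately and gradually learns the quality of a product wants it to be adopted early. Arieli, Babichenko, Shaiderman and Shi showed that some interval policy is optimal when her belief martingale preserves the Blackwell order. For a random walk they showed that the greedy, essentially transparent, policy is optimal if she is impatient enough. We describe all optimal policies by a sequence of prices, and determine exactly when the greedy policy is optimal for a random walk on an arbitrary grid. For an initially uninformed sender this settles their open problem. The greedy policy is optimal for every discount factor if and only if the adoption threshold is at least the harmonic mean of the two adjacent grid points, measured from the bottom of the grid. Otherwise it is optimal precisely up to an explicit critical discount factor. We also give a necessary and sufficient condition for it to be optimal under every initial distribution. On the standard grid, this raises the known bound $1/2$ to the sharp constant $1/\sqrt2$.
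\end{abstract}

\section{Introduction}

An informed party often has to argue for a decision before she has finished learning whether it is a good one. Think of a health authority that wants a vaccine to be taken up and receives new data on its effectiveness every week. Favorable data allow her to make a credible recommendation that also covers some less favorable cases. She may use such data at once. She may also hold them back, since next week more of the unfavorable cases could be close to convincing, and the same good news would then go further. When is it best to hold nothing back?

Arieli, Babichenko, Shaiderman and Shi \cite{ABSS}, henceforth ABSS, cast this question as a constrained stopping problem for the sender's belief martingale and prove two theorems. The first says that if the martingale preserves the Blackwell order, then some optimal policy stops on an interval of beliefs in each period. It leaves open how much mass is stopped. The second concerns a random walk on a grid. It says that the greedy policy, which has an almost fully transparent implementation, is optimal when the discount factor is at most a constant $1/D$ that depends on the grid. On the standard grid, with the threshold at a grid point, $1/D=1/2$. ABSS ask whether this bound is tight. They single out as a major open problem whether the greedy policy is always optimal for a sender who starts out uninformed.

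\paragraph{Our contribution}
We sharpen both theorems and answer both questions. Theorem~\ref{thm:prices} characterizes all optimal policies, for arbitrary kernels, by one price per period. When the Blackwell order is preserved, the prices locate the stopping intervals. If in addition learning is stationary and the belief cannot jump over the threshold, then full transparency is optimal for every discount factor (Proposition~\ref{prop:noover}).

Our main result, Theorem~\ref{thm:uninformed}, replaces the bound $1/D$ by a necessary and sufficient condition for an initially uninformed sender. The answer to the open problem depends on where the threshold $l$ lies between its neighbors $z_0<l\le z_1$ on the grid. On both grids for which the problem was posed, the greedy policy is optimal for all discount factors if and only if
\[
l\ge \frac{2z_0z_1}{z_0+z_1}.
\]
This includes every threshold that lies on the grid. For the other thresholds we identify the critical discount factor. We also give an exact criterion for arbitrary time preferences, including finite horizons (Proposition~\ref{prop:general}).

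Theorem~\ref{thm:informed} gives the exact condition under which the greedy policy is optimal for every initial distribution. It needs no parity restriction on that distribution, whereas the corresponding result of ABSS does. On the standard grid it closes the gap between their positive result for $\delta\le 1/2$ and their counterexample for $\delta>1/\sqrt2$.

We do not obtain a closed form for the optimal policy in the range where the greedy policy fails. There it is described only implicitly, by Theorem~\ref{thm:prices}. We do show that a discounting, initially uninformed sender never loses more by acting greedily than the cost of one period of delay (Corollary~\ref{cor:delay}).

\subsection{Related Literature}

The model is a dynamic version of Bayesian persuasion \cite{KG}. Greedy disclosure of an evolving state is studied by Renault, Solan and Vieille \cite{RSV} and by Ely \cite{Ely}. The closest work is \cite{ABSS}. From it we take the model, its reduction to a stopping problem, and the transparent implementation of the greedy policy. The deviation that proves necessity in Theorem~\ref{thm:informed} extends the one in their Proposition~1.

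The method behind Theorem~\ref{thm:prices} is standard. Lagrange multipliers for constrained stopping go back to Nachman \cite{Nachman} and Kennedy \cite{Kennedy}, and compactness of randomized stopping times to Baxter and Chacon \cite{BC}. In persuasion, Dworczak and Martini \cite{DM} certify optimality by convex price functions. Koh, Sanguanmoo and Zhong \cite{KSZ} use time-dependent multipliers in a model where the sender may run arbitrary experiments. Our main work lies in finding the prices for a random walk and deciding when they support the greedy policy.

Urgun and Whitmeyer \cite{UW} find full transparency optimal in a continuous-time model in which the sender observes evidence in real time and chooses the date at which the receiver acts. Proposition~\ref{prop:noover} is in the same spirit. In discrete time the belief may overshoot the threshold, and Theorem~\ref{thm:uninformed} shows how much overshoot the greedy policy tolerates.

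\section{Model and Preliminaries}\label{sec:model}

The sender's belief that the product is good is a Markovian martingale $(X_t)_{t\ge1}$ with values in a closed set $S\subseteq[0,1]$. Its transition kernels are $\sigma_t$, and we write $\sigma_tf(x)=\Ex[f(X_{t+1})\mid X_t=x]$. Receivers adopt once their belief reaches $l\in(0,1)$, and $\Ex X_1<l$.

Adoption at date $t$ is worth $w_t$ to the sender, where $w_t$ decreases weakly to $w_\infty=0$. Put $d_t=w_t-w_{t+1}$ and $d_\infty=0$. The weights are \emph{convex} if $d_t$ is nonincreasing. Discounting, $w_t=\delta^t$ with $\delta\in(0,1)$, gives convex weights. A finite horizon $T$ is the case $w_t=0$ for $t>T$.

\subsection{Persuasion as a stopping problem}

As in \cite[Section 2.1]{ABSS}, a \emph{policy} is a randomized stopping time $\tau\in\{1,2,\dots,\infty\}$, the date at which adoption is recommended, that satisfies the obedience constraints
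\[
e_t(\tau):=\Ex[X_t-l;\ \tau=t]\ge0\qquad\text{for all }t.
\]
It is \emph{balanced} if all these hold with equality. The sender's value is $V^*=\sup\Ex w_\tau$, taken over policies.

Let $\mu_t(B)=\Pro(X_t\in B,\tau\ge t)$ and $\nu_t(B)=\Pro(X_t\in B,\tau=t)$. The \emph{greedy policy} takes $\nu_t$ to be the largest upper quantile of $\mu_t$ whose mean is $l$, and $\nu_t=0$ if there is none. It is balanced, and every $\mu_t$ has mean below $l$.

\subsection{Blackwell Order Preserving Kernels}

A kernel $\sigma$ is \emph{Blackwell preserving} if, whenever one distribution is a mean-preserving spread of another, the same is true of their images under $\sigma$. Applying this to a Dirac measure and its two-point spreads shows that $\sigma f$ is convex on $S$ whenever $f$ is bounded and convex on $S$. This is the only consequence we use. Conditionally independent signals generate Blackwell preserving kernels \cite[Lemma 3]{ABSS}.

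\subsection{Prices}

A \emph{price sequence} is a bounded sequence $\lambda_t\ge0$. It defines the lines
\[
L_t(x)=w_t+\lambda_t(x-l).
\]
The \emph{priced problem} is to maximize
\begin{equation}\label{eq:priced}
\Ex[L_\tau(X_\tau);\ \tau<\infty]=\Ex w_\tau+\sum_t\lambda_te_t(\tau)
\end{equation}
over all randomized stopping times, obedient or not. Let $V_t(x)$ be its value when it starts from $X_t=x$, and let $C_t=\sigma_tV_{t+1}$. Then $V_t=\max\{L_t,C_t\}$.

Let $t_0\le\infty$ be the first date with $\Pro(X_t>l)>0$. Before $t_0$, obedience simply forbids stopping below $l$. At these dates we also allow an \emph{infinite price}, which means that $L_t=-\infty$ on $[0,l)$ and $L_t=w_t$ on $[l,1]$. Such dates are omitted from the sum in \eqref{eq:priced}.

The next two lemmas are elementary. All lemmas are proved in Appendix~\ref{ap:lemmas}.

\begin{lemma}\label{lem:weak}
Fix a price sequence.
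\begin{itemize}
\item[(i)] If $(M_t)$ is a nonnegative supermartingale with $M_t\ge L_t(X_t)$, then $V^*\le\Ex M_1$. In particular, $V^*\le \Ex V_1(X_1)$.
\item[(ii)] Suppose that $\tau$ solves the priced problem. Then, almost surely, $L_t(X_t)\ge C_t(X_t)$ on $\{\tau=t\}$. On $\{\tau>t\}$ we have $L_t(X_t)\le C_t(X_t)$, and the conditional priced payoff of $\tau$ equals $C_t(X_t)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:two}
Let $C$ be convex on a subset of $[0,1]$ with largest point $\zu$, and let $L$ be affine. Suppose that $C(y)=L(y)$ for some $y<\zu$ and that $C(\zu)\le L(\zu)$. Then $C\le L$ to the right of $y$, and $C\ge L$ to the left of $y$.
\end{lemma}

\section{The Optimal Policies}

\begin{theorem}\label{thm:prices}
For every Markovian martingale an optimal policy exists. Moreover, there is a price sequence, infinite exactly before $t_0$, with the following properties.
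\begin{itemize}
\item[(i)] $V^*=\Ex V_1(X_1)$. A policy $\tau$ is optimal if and only if it solves the priced problem and $\lambda_te_t(\tau)=0$ for all $t\ge t_0$.
\item[(ii)] Suppose that the kernels are Blackwell preserving, and let $t\ge t_0$. Then $I_t=\{C_t\le L_t\}$ is an interval of $S$, and no optimal policy stops outside $I_t$ at date $t$. Unless $C_t=L_t$ throughout $I_t$, every optimal policy that has not yet stopped does so whenever $X_t$ lies strictly between the endpoints of $I_t$.
\end{itemize}
\end{theorem}

\noindent\textbf{The interpretation.} The price $\lambda_t$ is what a unit of belief in excess of $l$ is worth at date $t$, through the doubtful cases with which it can be pooled. Theorem~1 of \cite{ABSS} provides one optimal interval policy as a function of unknown stopping masses. Here a single sequence of intervals serves all optimal policies, and it is computed from prices that minimize the convex function $\lambda\mapsto\Ex V_1(X_1)$. The hypothesis in (ii) cannot be dropped, by \cite[Example 3]{ABSS}.

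When the belief cannot jump over $l$, the prices can be written down and the problem is solved completely.

\begin{proposition}\label{prop:noover}
Let $\sigma_t=\sigma$ be Blackwell preserving. Suppose that $l\in S$, that $S\cap[0,l)$ has a largest point, that $X_1\le l$, and that $\sigma(x)$ is supported in $[0,l]$ for every $x<l$. Then stopping at the first visit to $l$ is optimal for all convex weights.
\end{proposition}

This policy is implemented by revealing everything until adoption. The proposition allows bad news of any size. For instance, it covers conditionally i.i.d.\ signals with likelihood ratios in $\{0\}\cup\{\gamma^i:i\in\mathbb Z,\ i\le1\}$, where $\gamma>1$, provided that the odds of $l$ are the odds of a deterministic $X_1$ times a positive integer power of $\gamma$.

\subsection{Proof of Theorem \ref{thm:prices}}

Identify a randomized stopping time with the adapted process $\xi_t=\Pro(\tau=t\mid X_1,\dots,X_t)$. Thus $\xi_t\ge0$ and $\sum_t\xi_t\le1$. Let $\Xi$ be the set of such processes that do not stop below $l$ before $t_0$. It is convex, and compact in the product of the weak $L^2$ topologies. Each $e_t$ is linear and continuous. So is $\Ex w_\tau$, because $w_t\to0$. The policies form a nonempty closed subset of $\Xi$, so an optimal policy exists. If $t_0=\infty$, every element of $\Xi$ is a policy and there is nothing more to prove.

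Let $t_0<\infty$ and fix $n\ge t_0$. Maximize $\Ex w_\tau$ over $\Xi$ subject only to $e_t\ge0$ for $t_0\le t\le n$. The value is at most $V^*+w_{n+1}$, because canceling all stopping after $n$ produces a policy.

For $t\ge t_0$, let $\tau_t$ stop at $t$ if $X_t>l$, and never stop otherwise. By Jensen's inequality,
\[
e_t(\tau_t)=\Ex(X_t-l)^+\ge\kappa_0:=\Ex(X_{t_0}-l)^+>0,
\]
while $e_u(\tau_t)=0$ for $u\ne t$. The uniform mixture of $\tau_{t_0},\dots,\tau_n$ therefore satisfies the finitely many constraints strictly. The Lagrange multiplier theorem under Slater's condition gives $\lambda^n_t\ge0$ with
\begin{equation}\label{eq:slater}
\Ex w_\tau+\sum_{t=t_0}^n\lambda^n_te_t(\tau)\le V^*+w_{n+1}\qquad\text{for all }\tau\in\Xi.
\end{equation}
Taking $\tau=\tau_t$ yields $\lambda^n_t\le 2w_1/\kappa_0$. Pass to a subsequence along which $\lambda_t^n\to\lambda_t$ for every $t$. Since $\sum_t|e_t(\tau)|\le1$, dominated convergence in \eqref{eq:slater} shows that the priced problem has value at most $V^*$. Hence every policy satisfies
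\[
\Ex w_\tau\le\Ex w_\tau+\sum_{t\ge t_0}\lambda_te_t(\tau)\le\Ex V_1(X_1)\le V^*.
\]
A policy is optimal exactly when equality holds throughout. This proves (i).

For (ii), let $V^n_t$ be the value of the priced problem when stopping after $n$ is forbidden. Then $V^n_{n+1}=0$ and $V^n_t=\max\{L_t,\sigma_tV^n_{t+1}\}$. By backward induction, $V_t^n$ is convex for $t\ge t_0$. Letting $n\to\infty$ shows that $V_t$ and $C_t$ are convex. So $I_t$ is an interval. If the convex function $C_t-L_t$ is negative somewhere, it is negative everywhere strictly between the endpoints of $I_t$. The claims follow from (i) and Lemma~\ref{lem:weak}(ii). \qed

\subsection{Proof of Proposition \ref{prop:noover}}

Convex weights satisfy $w_t=\sum_n(d_n-d_{n+1})(n+1-t)^+$, with nonnegative coefficients. It therefore suffices to treat $w_t=(n+1-t)^+$.

Let $y=\max (S\cap[0,l))$ and $\zu=\max S$. Let $N$ be the number of steps needed to reach $l$, and put $G_t(x)=\Ex_xw_{t+N}$ for $x\le l$. Choose the prices
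\[
\lambda_t=\frac{w_t-G_t(y)}{l-y}\ge0 .
\]
They are nonincreasing, because $(l-y)(\lambda_t-\lambda_{t+1})=\Ex_y[d_t-d_{t+N}]\ge0$.

We claim that $V_t$ is convex, equals $G_t$ on $S\cap[0,l]$, and equals $L_t$ on $S\cap[y,1]$. For $t>n$ all these functions vanish. Assume the claim for $t+1$. Then $C_t$ is convex. It equals $G_t$ on $S\cap[0,y]$, since the belief cannot jump over $l$. In particular, $C_t(y)=L_t(y)$. The point $\zu\geq l$ is absorbing, so $C_t(\zu)=L_{t+1}(\zu)\le L_t(\zu)$. Lemma~\ref{lem:two} now gives the claim for $t$. By Lemma~\ref{lem:weak}(i), $V^*\le\Ex G_1(X_1)$, which is the payoff from stopping at the first visit to $l$. \qed

\section{Application to Random Walks}\label{sec:rw}

Let $\Gamma=\{z_k:k\in\mathbb Z\cap[a,b]\}\subseteq[0,1]$ be an increasing grid, where $a$ and $b$ may be infinite. Write $\zl=\inf\Gamma$ and $\zu=\sup\Gamma$. From an interior point $z_k$ the kernel $\sigma$ moves to $z_{k+1}$ with probability
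\[
p_k=\frac{z_k-z_{k-1}}{z_{k+1}-z_{k-1}},
\]
and to $z_{k-1}$ with probability $q_k=1-p_k$. The endpoints are absorbing. We index the grid so that $l\in(z_0,z_1]$, and exclude degenerate cases by assuming $a\le-2$ and $\zu>l$. The bound of ABSS is $\delta\le1/D$, where $D=\sup_{k\le0}(l-z_{k-1})/(l-z_k)$.

Let $H$ be the number of steps that the walk takes to get from $z_0$ to $z_1$, and put $\rho(\delta)=\Ex\,\delta^H$. On $(0,1)$ this function increases continuously and strictly from $0$ to $\Pro(H<\infty)=(z_0-\zl)/(z_1-\zl)$.

\begin{theorem}\label{thm:uninformed}
Let $X_1=z_j$, where $a<j\le0$.
\begin{itemize}
\item[(i)] For $w_t=\delta^t$, the greedy policy is optimal if and only if
\[
(z_1-l)\,\rho(\delta)\le l-z_0 .
\]
\item[(ii)] The greedy policy is optimal for every $\delta\in(0,1)$ if and only if
\begin{equation}\label{eq:harm}
l-\zl\ \ge\ \frac{2(z_0-\zl)(z_1-\zl)}{(z_0-\zl)+(z_1-\zl)} .
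\end{equation}
In that case it is optimal for all convex weights.
\end{itemize}
\end{theorem}

Neither condition depends on the starting point. If \eqref{eq:harm} fails, the greedy policy is optimal exactly for $\delta\le\delta^*$, where $\delta^*$ is the unique solution of $\rho(\delta^*)=(l-z_0)/(z_1-l)$. Beyond $\delta^*$ the loss is limited.

\begin{corollary}\label{cor:delay}
Let $X_1=z_j$, where $a<j\le0$, and let the weights be convex. For every policy $\tau$, the greedy payoff is at least $\Ex w_{\tau+1}$. For $w_t=\delta^t$ it is therefore at least $\delta V^*$.
\end{corollary}

\paragraph{The transparency of the greedy policy}
Put $\Gamma^-=\{z_k:k\le0\}$. For a walk that starts in $\Gamma^-$, the \emph{transparent rule} $\tau^\circ$ stops upon every move from $z_0$ to $z_1$. Upon a move from $z_0$ to $z_{-1}$ it stops with probability
\[
r=\frac{p_0(z_1-l)}{q_0(l-z_{-1})}\in[0,1).
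\]
It stops in no other case. The sender can implement it by announcing her belief in every period until she stops. The receivers' belief is then a random walk on the grid $\Gamma^-\cup\{l\}$, absorbed at $l$.

Let $N$ be the number of steps that this last walk takes to reach $l$. For $k\le0$ define
\[
G_t(z_k)=\Ex_{z_k}w_{t+N},\qquad s_t(k)=\frac{w_t-G_t(z_k)}{l-z_k},\qquad \Lambda_{t,k}(x)=w_t+s_t(k)(x-l),
\]
and put $G_t(l)=w_t$. Thus $\Lambda_{t,k}$ is the line through $(z_k,G_t(z_k))$ and $(l,w_t)$.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] Started from $X_t=z_k\in\Gamma^-$, the transparent rule is balanced, earns $G_t(z_k)$, and stops the same measures as the greedy policy.
\item[(b)] $G_t(z_k)=\sigma G_{t+1}(z_k)$ for $k\le-1$, and $G_t(z_0)=\Lambda_{t+1,-1}(z_0)$.
\item[(c)] $G_t$ is convex on $\Gamma^-\cup\{l\}$, and $s_t(k)$ is nonnegative and nondecreasing in $k$. Also $G_{t+1}\le G_t$, and $G_t(z_k)\le G_{t+1}(z_{k+1})$ for $k\le-1$.
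\item[(d)] For convex weights, $s_t(k)-s_{t+1}(k)\ge d_t/(l-\zl)$.
\end{itemize}
\end{lemma}

\subsection{The critical discount factor in Theorem \ref{thm:uninformed}}

\paragraph{Standard grid.}
Let $\Gamma=\{0,\epsilon,2\epsilon,\dots\}\cap[0,1]$, $z_0=n\epsilon$ and $l=z_0+\theta\epsilon$ with $\theta\in(0,1]$. Condition \eqref{eq:harm} reads $\theta\ge n/(2n+1)$. If $c\in(0,1)$ solves $\delta=2c/(1+c^2)$, then $\rho(\delta)=c(1-c^{2n})/(1-c^{2n+2})$. For fixed $\theta<1/2$ it follows that
\[
\delta^*\longrightarrow\frac{2\theta(1-\theta)}{\theta^2+(1-\theta)^2}\qquad\text{as }n\to\infty .
\]
For comparison, $1/D=\theta/(1+\theta)$. At $\theta=1/4$ the two values are $3/5$ and $1/5$.

\paragraph{Conditionally i.i.d.\ binary signals.}
Let each signal match the state with probability $p>1/2$, so that $\zl=0$. Let $\zeta$ be the expectation of $\delta^H$ given that the product is good. Then $\zeta=\delta(p+(1-p)\zeta^2)$, and Bayes' rule gives $z_1\rho(\delta)=z_0\zeta$. Hence the greedy policy is optimal for all $\delta$ if $z_1(l-z_0)\ge z_0(z_1-l)$. Otherwise
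\[
\delta^*=\frac{\kappa}{p+(1-p)\kappa^2},\qquad\text{where }\kappa=\frac{z_1(l-z_0)}{z_0(z_1-l)} .
\]

\subsection{Extension to arbitrary weights}\label{sec:weights}

Let $X_1=z_j$ as in Theorem~\ref{thm:uninformed}. The greedy policy stops only at the dates
\[
A=\{t_1,t_1+2,t_1+4,\dots\},\qquad t_1=2-j .
\]
The walk can be at $z_0$ at date $t$ only if $t+1\in A$. We use the prices
\begin{equation}\label{eq:L}
L_t=\Lambda_{t,-1}\quad\text{for }t\in A,\qquad L_t=\Lambda_{t,0}\quad\text{for }t\notin A .
\end{equation}
For $t\in A$, let $\eta$ be the first visit to $z_0$ after $t$, and define
\[
U_t=\sup_{t<\tau\le\eta}\Ex[L_\tau(X_\tau);\ \tau<\infty\mid X_t=z_1].
\]
This is an unconstrained stopping problem with known rewards. For a finite horizon it is solved by backward induction.

\begin{proposition}\label{prop:general}
For arbitrary weights, the greedy policy is optimal if and only if $L_t(z_1)\ge U_t$ for all $t\in A$.
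\end{proposition}

\begin{example}
Convexity cannot be dropped from Theorem~\ref{thm:uninformed}(ii). Take the standard grid with $l,l+2\epsilon\in\Gamma$ and $X_1=l-\epsilon$. Let $w_t=\delta^t$ for $t\le5$, and $w_t=0$ afterwards. Starting from $X_2=l$, stop at the first visit to $l-\epsilon$ or $l$, or else at date $5$. This gives
\[
U_2\ge\tfrac12G_3(l-\epsilon)+\tfrac14w_4+\tfrac14L_5(l+2\epsilon)=\tfrac12\delta^4+\tfrac34\delta^5 .
\]
For $\delta\ge0.92$ this exceeds $L_2(l)=\delta^2$, so the greedy policy is suboptimal.
\end{example}

\subsection{Extension to an initially informed sender}

We now let $X_1$ have any distribution on $\Gamma$ with mean below $l$. Corollary~1 of \cite{ABSS} covers $\delta\le1/D$ and distributions carried by the even or by the odd grid points.

\begin{theorem}\label{thm:informed}
Suppose that
\begin{equation}\label{eq:star}
\Lambda_{t,k}(\zu)\ge\Lambda_{t+1,k+1}(\zu)\qquad\text{for all }t\ge1\text{ and }a<k\le-1 .
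\end{equation}
Then the greedy policy is optimal for every initial distribution. Conversely, if \eqref{eq:star} fails at $(t,k)$, then under the weights $(w_t,w_{t+1},\dots)$ the greedy policy is suboptimal for some two-point initial distribution. In particular, for $w_t=\delta^t$ condition \eqref{eq:star} is necessary and sufficient.
\end{theorem}

The condition has a closed form in the two cases considered by ABSS.

\begin{corollary}\label{cor:constants}
\begin{itemize}
\item[(i)] On every standard grid containing $l$, with $w_t=\delta^t$ and $\delta\le1/\sqrt2$, the greedy policy is optimal for every initial distribution. No larger constant works for all standard grids.
\item[(ii)] On an arbitrary grid, let
\[
\delta_F=\inf_{a<k\le-1}\ \frac{l-z_{k+1}}{l-z_k}\cdot\frac{\zu-z_k}{\zu-z_{k+1}}\ \ge\ \frac1D .
\]
If $w_{t+1}\le\delta_Fw_t$ for all $t$, then the greedy policy is optimal for every initial distribution. For every $\delta>\delta_F$ this conclusion fails under the two-period weights $(\delta,\delta^2,0,\dots)$.
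\end{itemize}
\end{corollary}

Thus $\delta_F$ is the exact bound if all finite horizons must be covered, and on fine standard grids containing $l$ it tends to $1/2$. With an infinite horizon the exact uniform bound on these grids is $1/\sqrt2$. The proof is in Appendix~\ref{ap:cor}.

\subsection{Idea of the proofs}

If the greedy policy is optimal, the sender is indifferent at its cutoff, and this determines the prices. What remains to be checked is that she never wants to hold back good news. A unit of mass at $x>l$ is worth $\Lambda_{t,k}(x)$ if it is pooled today with mass at $z_k$. Tomorrow it could be pooled with mass at $z_{k+1}$, and it would then be worth $\Lambda_{t+1,k+1}(x)$. An uninformed sender faces this choice only for $x=z_1$ and $k=-1$. An informed sender may face it for every $k$, and the binding case is $x=\zu$. Both theorems say that if these one-period delays are unprofitable, then so is every other deviation.

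In Theorem~\ref{thm:informed} there is a further difficulty. When both parities carry mass, the greedy cutoff moves irregularly and the prices have no closed form. We therefore measure the value function by its excess over $G_t$, divided by the distance to $l$. This ratio turns out to be monotone on each parity class, which reduces the general case to \eqref{eq:star}.

\subsection{Proof of Theorem \ref{thm:uninformed}}

\begin{proof}[Proof of Proposition \ref{prop:general}]
\emph{Sufficiency.} Put $W_t=G_t$ on $\Gamma^-$. For $x\ge z_1$, let $W_t(x)$ be the supremum of $\Ex[L_\tau(X_\tau);\tau<\infty\mid X_t=x]$ over $t\le\tau\le\eta$, where $\eta$ is the first visit to $z_0$. By hypothesis, $W_t(z_1)=L_t(z_1)$ for $t\in A$. We check that the nonnegative process $W_t(X_t)$ is a supermartingale.
\begin{itemize}
\item At $x\le z_{-1}$ this follows from Lemma~\ref{lem:G}(b).
\item At $x\ge z_1$ it is the Bellman equation. Here we use that $z_0$ is visited only at dates $u\notin A$, where $W_u(z_0)=L_u(z_0)$.
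\item If $X_t=z_0$, then $t+1\in A$. So $W_{t+1}$ agrees with $\Lambda_{t+1,-1}$ at both $z_{-1}$ and $z_1$, and $\sigma W_{t+1}(z_0)=\Lambda_{t+1,-1}(z_0)=G_t(z_0)$.
\end{itemize}
Next, $W_t(X_t)\ge L_t(X_t)$. This is clear if $X_t\ge z_1$. On $\Gamma^-$, Lemma~\ref{lem:G}(c) gives $G_t(z_i)\ge\Lambda_{t,k}(z_i)$ for $i\le k$, and this suffices because $X_t\ne z_0$ for $t\in A$. By Lemma~\ref{lem:weak}(i), $V^*\le G_1(z_j)$, which is the greedy payoff.

\emph{Necessity.} Suppose that the greedy policy is optimal. Then so is $\tau^\circ$. Let $L'_t$ and $C'_t$ correspond to the prices of Theorem~\ref{thm:prices}. These prices are finite after $t_1$, and also at $t_1$ if $l<z_1$.

For $u\ge t_1$, put $y_u=z_{-1}$ if $u\in A$, and $y_u=z_0$ otherwise. With positive probability $X_u=y_u$ and $\tau^\circ>u$, since the walk may oscillate between $z_0$ and $z_{-1}$. The continuation of $\tau^\circ$ is balanced, so its priced payoff is $G_u(y_u)$ whatever the prices. Lemma~\ref{lem:weak}(ii) gives
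\begin{equation}\label{eq:forced}
L'_u(y_u)\le C'_u(y_u)=G_u(y_u)=L_u(y_u).
\end{equation}
Since $L'_u(l)=L_u(l)$, it follows that $L'_u\ge L_u$ on $[l,1]$ for all $u>t_1$.

Fix $t\in A$. If $l<z_1$, then $\tau^\circ$ also stops at $z_{-1}$ at date $t$ with positive probability. So \eqref{eq:forced} is an equality for $u=t$, and $L'_t=L_t$. If $l=z_1$, then $L'_t(z_1)=w_t=L_t(z_1)$. In both cases, because $\tau^\circ$ stops at $z_1$ at date $t$ with positive probability,
\[
L_t(z_1)=L'_t(z_1)\ge C'_t(z_1).
\]
Finally, take any $\tau$ with $t<\tau\le\eta$. Stop at $\tau$ if $\tau<\eta$, and otherwise follow the transparent rule from date $\eta$ on. Under $L'$ this earns at least $L_\tau(X_\tau)$ in the first case, and $G_\eta(z_0)=L_\eta(z_0)$ in expectation in the second. Hence $C'_t(z_1)\ge U_t$.
\end{proof}

For convex weights, only a delay of one period matters.

\begin{lemma}\label{lem:U}
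If the slopes of $L_{t_1+1},L_{t_1+3},L_{t_1+5},\dots$ are nonincreasing, then $U_t=L_{t+1}(z_1)$ for all $t\in A$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:uninformed}}]
Let the weights be convex. By Lemma~\ref{lem:G}(d), Lemma~\ref{lem:U} applies. So by Proposition~\ref{prop:general} the greedy policy is optimal if and only if
\begin{equation}\label{eq:local}
\Lambda_{t,-1}(z_1)\ge\Lambda_{t+1,0}(z_1)\qquad\text{for all }t\in A .
\end{equation}

(i) For $w_t=\delta^t$ we can write $G_t=\delta^tg$ and $\Lambda_{t,k}=\delta^t\Lambda_k$, where $g$ and $\Lambda_k$ do not depend on $t$. Extend $g$ to $z_1$ by $g(z_1)=\Lambda_{-1}(z_1)\ge1$. By Lemma~\ref{lem:G}(b), $g=\delta\,\sigma g$ on $\Gamma^-$. Optional stopping at the first visit to $z_1$ gives $g(z_0)=\rho(\delta)g(z_1)$.

The affine function $\delta(\Lambda_{-1}-\Lambda_0)$ vanishes at $l$. It equals $(1-\delta)g(z_0)$ at $z_0$, because $\delta\Lambda_{-1}(z_0)=g(z_0)=\Lambda_0(z_0)$. Evaluating it at $z_1$ and adding $(1-\delta)\Lambda_{-1}(z_1)$, we obtain
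\[
\Lambda_{-1}(z_1)-\delta\Lambda_0(z_1)=(1-\delta)\,g(z_1)\Big(1-\rho(\delta)\,\frac{z_1-l}{l-z_0}\Big).
\]
Thus \eqref{eq:local} is the condition in (i).

(ii) By (i), the greedy policy is optimal for all $\delta$ if and only if $(z_1-l)(z_0-\zl)\le(l-z_0)(z_1-\zl)$. This inequality is equivalent to \eqref{eq:harm}, and also to
\begin{equation}\label{eq:harm2}
\frac{z_1-l}{l-z_0}\le1+\frac{2(z_1-l)}{l-\zl}.
\end{equation}
Assume \eqref{eq:harm2}, and let the weights be convex. Lemma~\ref{lem:G}(b) gives $s_{t+1}(0)=s_{t+2}(-1)+d_{t+1}/(l-z_0)$. Using Lemma~\ref{lem:G}(d) twice, and then $d_t\ge d_{t+1}$, we get
\begin{align*}
\Lambda_{t,-1}(z_1)-\Lambda_{t+1,0}(z_1)
&=d_t+(z_1-l)\Big(s_t(-1)-s_{t+2}(-1)-\frac{d_{t+1}}{l-z_0}\Big)\\
&\ge d_{t+1}\Big(1+\frac{2(z_1-l)}{l-\zl}-\frac{z_1-l}{l-z_0}\Big)\ge0 .
\end{align*}
So \eqref{eq:local} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:delay}]
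Put $w'_t=w_t$ for $t\in A$, and $w'_t=w_{t+1}$ for $t\notin A$. These weights are nonincreasing, and $w'_t\ge w_{t+1}$ for all $t$. The transparent rule stops only at dates in $A$, so its payoff is unchanged from every date and point that the walk can reach. By Lemma~\ref{lem:G}(b), the lines \eqref{eq:L} for $w'$ are therefore $\Lambda_{t,-1}$ at date $t$ and $\Lambda_{t+2,-1}$ at date $t+1$, for $t\in A$. Their slopes are nonincreasing by Lemma~\ref{lem:G}(d). Lemma~\ref{lem:U} and Proposition~\ref{prop:general} show that the greedy policy is optimal for $w'$. Hence $\Ex w_{\tau+1}\le\Ex w'_\tau\le G_1(z_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:informed}}

\emph{Necessity.} If \eqref{eq:star} fails at $(t,k)$, then $\Lambda_{t,k}(x)<\Lambda_{t+1,k+1}(x)$ at some grid point $x>l$. Start at date $t$ with mass $1-\beta$ at $z_k$ and a small mass $\beta$ at $x$. The greedy policy stops the atom at $x$ together with mass $\beta(x-l)/(l-z_k)$ at $z_k$. By Lemma~\ref{lem:G}(a) it earns
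\[
(1-\beta)G_t(z_k)+\beta\Lambda_{t,k}(x).
\]
Consider instead waiting for one period. Then stop all paths that started at $x$, together with mass $\beta(x-l)/(l-z_{k+1})$ of the paths that moved from $z_k$ to $z_{k+1}$. Apply the transparent rule to the remaining paths. For small $\beta$ this is a balanced policy. It earns $(1-\beta)G_t(z_k)+\beta\Lambda_{t+1,k+1}(x)$, which is strictly more.

\medskip
\emph{Sufficiency.} Let $\mu_t$ and $\nu_t$ be the measures of the greedy policy, and let $y_t=z_{k_t}$ be the largest atom of $\mu_t-\nu_t$. Then $k_t\le0$, and $\nu_t$ is supported in $[y_t,1]$. Moreover, $k_{t+1}\le k_t+1$, and $k_{t+1}=a$ if $k_t=a$.

Fix $n$. For $t=n,n-1,\dots,1$ we construct a line $L_t(x)=w_t+\lambda_t(x-l)$ with $\lambda_t\ge0$ and a function $F_t$ on $\Gamma$. Writing
\[
\phi_t(k)=\frac{F_t(z_k)-G_t(z_k)}{l-z_k}\qquad(k\le0),
\]
we require the following properties.
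\begin{itemize}
\item[(P1)] $F_t$ is convex, and $F_t\ge L_t$ with equality on $\Gamma\cap[y_t,1]$.
\item[(P2)] $G_t\le F_t\le w_t$ on $\Gamma^-$, and $F_t(z_a)=0$ if $a$ is finite.
\item[(P3)] $\phi_t(k-1)\le\phi_t(k+1)$ for $a<k\le-1$.
\item[(P4)] If $t<n$, then $F_t\ge\sigma F_{t+1}$, with equality on $\Gamma\cap[0,y_t]$.
\end{itemize}

For $t=n$, take $L_n=\Lambda_{n,k_n}$. Let $F_n=G_n$ up to $y_n$, and $F_n=L_n$ from $y_n$ on. Then $\phi_n=\max\{0,s_n(\cdot)-\lambda_n\}$, and the properties follow from Lemma~\ref{lem:G}(c).

Suppose that $L_{t+1}$ and $F_{t+1}$ have been constructed, and put $C=\sigma F_{t+1}$. A function $f$ on $\Gamma$ is convex if and only if $\sigma f\ge f$. Applying $\sigma$ to $\sigma F_{t+1}\ge F_{t+1}$ shows that $C$ is convex. Since $F_{t+1}=L_{t+1}$ from $z_0$ on, we have $C=L_{t+1}$ from $z_1$ on. So $C$ extends convexly to $\zu$ by $C(\zu)=L_{t+1}(\zu)$. Define $L_t$ by $L_t(y_t)=C(y_t)$, and let $F_t=\max\{L_t,C\}$.

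\medskip
\emph{Step 1: monotonicity.} For $k\le0$ put $\psi(k)=(C(z_k)-G_t(z_k))/(l-z_k)$. For $a<k\le-1$, Lemma~\ref{lem:G}(b) gives
\[
\psi(k)=p_k\frac{l-z_{k+1}}{l-z_k}\,\phi_{t+1}(k+1)+q_k\frac{l-z_{k-1}}{l-z_k}\,\phi_{t+1}(k-1).
\]
The two coefficients sum to one, by the martingale property. So (P3) implies
\begin{equation}\label{eq:sandwich}
\phi_{t+1}(k-1)\le\psi(k)\le\phi_{t+1}(k+1)\qquad(a<k\le-1).
\end{equation}
The left inequality also holds for $k=0$. Indeed, let $\hat q=(l-z_0)/(l-z_{-1})$, so that $\hat q\le q_0$, and let $P=F_{t+1}(z_{-1})-L_{t+1}(z_{-1})\ge0$. Then
\[
C(z_0)=L_{t+1}(z_0)+q_0P\ge L_{t+1}(z_0)+\hat qP=(1-\hat q)w_{t+1}+\hat qF_{t+1}(z_{-1}).
\]
Subtracting $G_t(z_0)=(1-\hat q)w_{t+1}+\hat qG_{t+1}(z_{-1})$ gives $\psi(0)\ge\phi_{t+1}(-1)$.

Finally, $\psi(a)=0$ if $a$ is finite. It follows that $\psi\ge0$, and that
\begin{equation}\label{eq:psi}
\psi(k-1)\le\psi(k+1)\qquad(a<k\le-1).
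\end{equation}
For $k>a+1$, this is because $\phi_{t+1}(k)$ lies between the two sides.

\medskip
\emph{Step 2: $\lambda_t\ge0$ and $L_t(\zu)\ge C(\zu)$.} If $k_t=a$, then both $L_t$ and $L_{t+1}$ vanish at $z_a$, and the claim follows from $w_t\ge w_{t+1}$.

Otherwise let $m=\min\{k_t,-1\}$, so that $a<m\le-1$. Let $K$ be the line through $(z_m,C(z_m))$ and $(l,w_t)$. Its slope is $s_t(m)-\psi(m)$. This slope is nonnegative, since $C(z_m)\le w_{t+1}$ by (P2).

Because $k_{t+1}\le m+1$, we have $F_{t+1}(z_{m+1})=L_{t+1}(z_{m+1})$. That is, $\lambda_{t+1}=s_{t+1}(m+1)-\phi_{t+1}(m+1)$. Therefore
\[
K(\zu)-L_{t+1}(\zu)=\big[\Lambda_{t,m}(\zu)-\Lambda_{t+1,m+1}(\zu)\big]+(\zu-l)\big[\phi_{t+1}(m+1)-\psi(m)\big].
\]
The first bracket is nonnegative by \eqref{eq:star}, and the second by \eqref{eq:sandwich}. So $K(\zu)\ge C(\zu)$.

If $k_t\le-1$, then $L_t=K$ and we are done. If $k_t=0$, then Lemma~\ref{lem:two} applied to $K$ gives $L_t(z_0)=C(z_0)\le K(z_0)$. So $L_t$ is at least as steep as $K$, and the claim again follows.

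\medskip
\emph{Step 3: the properties at date $t$.} By Step 2 and Lemma~\ref{lem:two}, $F_t=C$ up to $y_t$, and $F_t=L_t$ from $y_t$ on. This gives (P1), (P4) and $F_t(z_a)=0$.

On $\Gamma^-$ we have $F_t\ge C\ge G_t$, since $\psi\ge0$. We also have $F_t\le w_t$ there. This is because $L_t\le w_t$ on $\Gamma^-$, $C(z_k)\le w_{t+1}$ for $k\le-1$, and $F_t(z_0)=L_t(z_0)$. So (P2) holds.

Finally, $\phi_t=\max\{s_t(\cdot)-\lambda_t,\psi\}$, so (P3) follows from Lemma~\ref{lem:G}(c) and \eqref{eq:psi}. This completes the construction.

\medskip
\emph{Step 4: conclusion.} The process $(F_t(X_t))_{t\le n}$ is a nonnegative supermartingale that dominates $L_t(X_t)$. Hence every policy $\tau$ satisfies
\[
\Ex[w_\tau;\tau\le n]\le\Ex[L_\tau(X_\tau);\tau\le n]\le\int F_1\,d\mu_1 .
\]
The greedy policy is balanced. Writing $|\nu_t|$ for the total mass of $\nu_t$, we obtain from (P1) and (P4) that
\[
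\int F_t\,d\mu_t=w_t|\nu_t|+\int F_{t+1}\,d\mu_{t+1}\quad(t<n),\qquad \int F_n\,d\mu_n\le w_n .
\]
Thus $\Ex w_\tau\le\sum_tw_t|\nu_t|+2w_n$. Letting $n\to\infty$ shows that the greedy policy is optimal. \qed

\appendix
\section{Omitted Proofs of the Lemmas}\label{ap:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
(i) For a policy $\tau$, obedience and optional stopping give
\[
\Ex w_\tau\le\Ex[L_\tau(X_\tau);\tau<\infty]\le\Ex[M_\tau;\tau<\infty]\le\Ex M_1 .
\]
One may take $M_t=V_t(X_t)$.

(ii) On $\{\tau>t\}$ the conditional priced payoff of $\tau$ is at most $C_t(X_t)$. Suppose that one of the assertions failed on an event of positive probability. This event is known at date $t$. Replacing $\tau$ on it by immediate stopping, or by a nearly optimal continuation, would raise the priced payoff.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:two}]
The function $f=C-L$ is convex, with $f(y)=0\ge f(\zu)$. So $f\le0$ between $y$ and $\zu$. If $x<y$, then $y$ is a strict convex combination of $x$ and $\zu$, and $f(x)<0$ would force $f(y)<0$.
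\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
(a) By the choice of $r$, the mass stopped after a visit to $z_0$ has mean $l$. The probability of stopping after such a visit is $p_0+q_0r=(z_0-z_{-1})/(l-z_{-1})$. This is the probability with which the walk on $\Gamma^-\cup\{l\}$ moves from $z_0$ to $l$. So the rule is balanced and earns $G_t(z_k)$.

Suppose that the greedy policy and the transparent rule have stopped the same measures so far, and that mass $\beta$ was left at $z_0$ at the previous date. If $\beta=0$, no remaining mass lies at or above $l$, and neither rule stops. If $\beta>0$, there is now mass $p_0\beta$ at $z_1$ and none above it. By parity there is none at $z_0$, and there is at least $q_0\beta$ at $z_{-1}$. The greedy policy therefore stops $p_0\beta$ at $z_1$ and $rq_0\beta$ at $z_{-1}$, as the transparent rule does.

(b) Condition on the first step of the walk on $\Gamma^-\cup\{l\}$.

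(c) Since the weights are nonincreasing, $G_{t+1}\le G_t\le w_t$. Let $\hat\sigma$ be the kernel of the walk on $\Gamma^-\cup\{l\}$. On $\Gamma^-$ we have $G_t=\hat\sigma G_{t+1}\le\hat\sigma G_t$, so $G_t$ is convex. Hence its chord slopes $s_t(k)$ are nondecreasing in $k$. To reach $l$ from $z_k$ the walk must first reach $z_{k+1}$, which takes at least one step. This gives the last inequality.

(d) The walk is a bounded martingale, so it either reaches $l$ or tends to $\zl$. Thus $\Pro_{z_k}(N=\infty)=(l-z_k)/(l-\zl)$. For convex weights,
\[
(l-z_k)\big(s_t(k)-s_{t+1}(k)\big)=\Ex_{z_k}[d_t-d_{t+N}]\ge d_t\,\Pro_{z_k}(N=\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:U}]
Fix $t\in A$ and $u>t$. If $u\notin A$, then $L_u\le L_{t+1}$ on $[l,1]$ by the assumption on the slopes. Also $L_u(z_0)=G_u(z_0)\le G_{t+1}(z_0)=L_{t+1}(z_0)$.

If $u\in A$, then $L_u(z_0)=L_{u-1}(z_0)$ by Lemma~\ref{lem:G}(b), and $L_u(l)\le L_{u-1}(l)$. So $L_u\le L_{u-1}$ on $[z_0,1]$.

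In both cases $L_u\le L_{t+1}$ on $\Gamma\cap[z_0,1]$. The process $(L_{t+1}(X_{u\wedge\eta}))_{u\ge t}$ is a nonnegative martingale, so $U_t\le L_{t+1}(z_1)$. The choice $\tau=t+1$ attains this bound.
\end{proof}

\section{Proof of Corollary \ref{cor:constants}}\label{ap:cor}

(i) Let $l=n\epsilon$, and let $c\in(0,1)$ solve $\delta=2c/(1+c^2)$. Starting from $l-i\epsilon$,
\[
g_i:=\Ex\,\delta^N=\frac{c^i-c^{2n-i}}{1-c^{2n}} .
\]
With $v_i=(1-g_i)/(i\epsilon)$, condition \eqref{eq:star} reads
\begin{equation}\label{eq:std}
1-\delta\ge(\zu-l)(\delta v_i-v_{i+1})\qquad(1\le i\le n-2).
\end{equation}
Now
\[
\epsilon(1-c^{2n})\,v_i=\int_c^1x^{i-1}\,dx+c^{2n}\int_1^{1/c}x^{i-1}\,dx ,
\]
so the $v_i$ are the moments of a positive measure. By the Cauchy--Schwarz inequality, $v_{i+1}/v_i$ is nondecreasing in $i$. The ratio $v_2/v_1$ is the mean of the normalized measure, and so it is at least $(1+c)/2$. Finally,
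\[
\frac{1+c}{2}-\delta=\frac{(1-c)(1-2c-c^2)}{2(1+c^2)} .
\]
This is nonnegative exactly when $c\le\sqrt2-1$, that is, when $\delta\le1/\sqrt2$. In that range $v_{i+1}\ge\delta v_i$, and \eqref{eq:std} holds.

Suppose that $\delta>1/\sqrt2$, and let $\epsilon\to0$ with $l$ fixed. Then
\[
\epsilon(\delta v_1-v_2)\to(1-c)\Big(\delta-\frac{1+c}2\Big)>0,
\]
so \eqref{eq:std} fails on fine grids. This recovers the counterexample in \cite[Proposition 1]{ABSS}.

(ii) Put $R_k=(\zu-z_k)/(l-z_k)$. This exceeds $1$ and increases in $k$, and $\delta_F$ is the infimum of $R_k/R_{k+1}$ over $a<k\le-1$. We have
\[
\Lambda_{t,k}(\zu)=R_kw_t-(R_k-1)G_t(z_k).
\]
Since $0\le G_t(z_k)\le G_{t+1}(z_{k+1})$ by Lemma~\ref{lem:G}(c),
\[
\Lambda_{t,k}(\zu)-\Lambda_{t+1,k+1}(\zu)\ge R_kw_t-R_{k+1}w_{t+1}.
\]
So $w_{t+1}\le\delta_Fw_t$ implies \eqref{eq:star}. For two-period weights and $t=1$, both $G_1(z_k)$ and $G_2(z_{k+1})$ vanish, and the last display is an equality. If $\delta>\delta_F$, its right side is negative for some $k$, and the converse in Theorem~\ref{thm:informed} applies. \qed

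\end{document}
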